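\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IF}{\mathcal{IF}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\convd}{\overset{\mathcal{D}}{\Longrightarrow}}
\newcommand{\op}{o_{\mathbb{P}}}
\newcommand{\Op}{\mathcal{O}_{\mathbb{P}}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{A short proof of the limit theorem for open-end sequential
change point monitoring}
\author{Claude}
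\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\"osmann, Kley and Dette (2021) monitor a parameter of a multivariate time
series by comparing the estimators before and after every possible split point,
and they determine the null limit of this detector over an infinite horizon.
We give a short and elementary proof of their theorem. Up to a uniformly small
error, the statistic is a weighted supremum of increments of a Brownian motion
on $[0,1]$, taken over a grid. The limit is the same supremum taken over all
time points, so convergence follows from the continuity of the paths. The proof
needs no truncation of the horizon, no maximal inequality and no law of the
iterated logarithm, and it removes one of the conditions on the weight function.
We also clarify two boundary cases in the original assumptions.
\end{abstract}

\noindent MSC classification: 62L99, 62F03, 60F05

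\noindent JEL classification: C01, C22

\noindent Keywords and phrases: change point analysis, open-end procedures,
sequential monitoring, running means, time inversion

\section{Introduction}\label{sec1}

A model fitted to a time series is useful only as long as its parameters stay
the same, and methods for noticing that they have moved go back at least to
\cite{Page1954}. \emph{Retrospective} methods search a completed record for such
change points [see \cite{AueHorvath2013}], whereas \emph{sequential} methods
decide anew after each observation. In the sequential framework of
\cite{Chu1996}, a stable training sample of size $m$ is given, and the
probability of ever raising a false alarm is controlled as $m\to\infty$. A
procedure is \emph{closed-end} if its horizon is finite and \emph{open-end}
otherwise.

Consider a $d$-dimensional time series $\{X_t\}_{t\in\Z}$ with marginal
distribution functions $F_t$, and a $p$-dimensional parameter
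$\theta_t=\theta(F_t)$. The hypothesis to be monitored is
\begin{align}\label{H0}
H_0:\ \theta_1=\dots=\theta_m=\theta_{m+1}=\dots,
\end{align}
and the alternative is a change at some time after $m$. Write $\hat\theta_i^j$
for the estimator based on $X_i,\dots,X_j$. At time $m+k$, the ordinary CUSUM
compares $\hat\theta_1^m$ with $\hat\theta_{m+1}^{m+k}$ [see
\cite{Horvath2004}], and the Page-CUSUM compares it with every
$\hat\theta_{m+j+1}^{m+k}$ [see \cite{Fremdt2015}]. Building on
\cite{Dette2020}, \cite{GKD2021} use the differences
\begin{align}\label{differences}
\big\{\hat\theta_1^{m+j}-\hat\theta_{m+j+1}^{m+k}\big\}_{j=0,\dots,k-1},
\end{align}
a scheme now known as the full CUSUM. Their main result, Theorem~2.7, is its
open-end limit under $H_0$.

The infinite horizon is what makes such theorems laborious, and two ways of
handling it are in common use. \cite{GKD2021} approximate the detector by a
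Gaussian field on the unbounded triangle $\{0\le s\le t\}$. They prove that this
field is almost surely uniformly continuous, using the law of the iterated
logarithm and a decomposition into three regions, and then transform the limit
to the unit interval. \cite{Holmes2021} also argue by uniform continuity, for
related detectors. The second way is to truncate the horizon, apply a functional
central limit theorem, bound the tail by H\'ajek--R\'enyi inequalities and
interchange two limits [see \cite{Kirch2018}, the survey of \cite{AueKirch2024},
or the proof of Theorem~4.1 in \cite{Gnettner2025}]. This has the merit of
requiring weaker assumptions on the partial sums. Recent open-end results for
other statistics rest on H\"olderian invariance principles [see
\cite{Boniece2026}] or on a maximal inequality with uniform tail control [see
\cite{Zhang2026}].

The proof given here needs no separate treatment of late times. Its starting
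point is that for sample means
\begin{align}\label{identity}
\frac{k-j}{m+k}\big(\bar X_1^{m+j}-\bar X_{m+j+1}^{m+k}\big)
=\bar X_1^{m+j}-\bar X_1^{m+k}.
\end{align}
Hence the detector only measures increments of the sequence of running means.
For Gaussian data the running means are, in distribution, a Brownian motion
sampled at the times $m/(m+k)\in(0,1]$. The statistic then becomes a supremum
over a subset of the time points appearing in the limit. It is therefore at most
the limit, and for the matching lower bound it suffices to approximate one fixed
pair of times.

The ingredients are classical. Identity \eqref{identity} is the usual rewriting
of a CUSUM statistic. The Brownian behaviour of running means in inverted time
is due to \cite{Mueller1968} and \cite{Loynes1970}; it was developed further by
\cite{Wellner1978} and, for estimators, by \cite{Hjort1992}. The corresponding
change of time is applied to the limit process by \cite{Horvath2004},
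\cite{Fremdt2015} and \cite{GKD2021}. What we contribute is an arrangement in
which it is applied for fixed $m$, so that the analysis of the tail disappears.
We know the survey of \cite{AueKirch2024} only at second hand, and we claim no
priority for the individual steps.

Section~\ref{sec2} states the assumptions and the theorem, and
Section~\ref{sec3} records two special cases. The complete proof, which uses
none of the results cited above, is in Appendix~\ref{appA}.
Appendix~\ref{appB} treats two boundary cases of the assumptions.

\section{Asymptotic properties}\label{sec2}

Let $\hat\theta_i^j=\theta(\hat F_i^j)$, where $\hat F_i^j$ is the empirical
distribution function of $X_i,\dots,X_j$. The detector of \cite{GKD2021} is
\begin{align}\label{detector}
\hat E_m(k)=m^{-1/2}\max_{0\le j<k}\,(k-j)
\big\Vert\hat\theta_1^{m+j}-\hat\theta_{m+j+1}^{m+k}\big\Vert_{\hat\Sigma_m^{-1}}.
\end{align}
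Here $\Vert v\Vert_A^2=v^\top Av$, and the positive definite matrix
$\hat\Sigma_m$ estimates the long-run variance defined below. An alarm is raised
as soon as $w(k/m)\hat E_m(k)$ exceeds a critical value, where $w$ is a weight
function.

We write $|\cdot|$ for the Euclidean norm, $\Vert\cdot\Vert_{op}$ for the
operator norm and $\convd$ for convergence in distribution. All Brownian motions
are standard and $p$-dimensional. Under $H_0$ the series will be stationary with
marginal distribution function $F$. The influence function
\[
\IF(x,F,\theta)=\lim_{\varepsilon\searrow0}
\frac{\theta((1-\varepsilon)F+\varepsilon\delta_x)-\theta(F)}{\varepsilon}
\]
is assumed to exist. We put $\IF_t=\IF(X_t,F,\theta)$ and define the remainders
$R_{i,j}$ by
\begin{align}\label{linearization}
\hat\theta_i^j-\theta(F)=\frac{1}{j-i+1}\sum_{t=i}^j\IF_t+R_{i,j}.
\end{align}

\begin{assump}[Approximation]\label{A1}
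The series $\{X_t\}_{t\in\Z}$ is strictly stationary, and
$\Sigma=\sum_{t\in\Z}\Cov(\IF_0,\IF_t)$ exists and is non-singular. There are a
constant $\xi\in(0,1/2)$ and, for every $m$, independent Brownian motions
$W_{m,1},W_{m,2}$ such that
\begin{align*}
A_m:={}&\sup_{k\ge1}\frac1{k^{\xi}}
\bigg|\sum_{t=m+1}^{m+k}\IF_t-\Sigma^{1/2}W_{m,1}(k)\bigg|\\
&+\frac1{m^{\xi}}\bigg|\sum_{t=1}^{m}\IF_t-\Sigma^{1/2}W_{m,2}(m)\bigg|=\Op(1).
\end{align*}
\end{assump}

\begin{assump}[Weight function]\label{A2}
We have $w(t)=\tilde w(t)I\{t_w\le t\le T_w\}$, where $0\le t_w<T_w\le\infty$
and $\tilde w$ is positive and continuous on $[0,\infty)$. If $T_w=\infty$, then
$\limsup_{t\to\infty}t\tilde w(t)<\infty$.
\end{assump}

\begin{assump}[Linearization]\label{A3}
Almost surely, as $n\to\infty$,
\[
r_n:=\max_{1\le i\le j\le n}\frac{j-i+1}{\sqrt n}\,|R_{i,j}|\longrightarrow0.
\]
\end{assump}

\begin{remark}\label{rem}
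These are Assumptions 2.3--2.5 of \cite{GKD2021}, with one condition removed and
two conventions made explicit.
\begin{enumerate}[(i)]
\item For $T_w=\infty$ they also require $1/\tilde w$ to be uniformly
continuous. We do not need this.
\item The maximum defining $r_n$ is printed there over $i<j$. However, the term
$j=k-1$ of \eqref{detector} involves $R_{m+k,m+k}$, and the proof of their
Lemma~A.1 bounds this remainder by the same maximum. Thus the original proof
uses $i\le j$ as well. Without the diagonal the theorem is false.
Appendix~\ref{appB} gives a counterexample and shows what remains true.
\item The inequality $t_w<T_w$ is not written down there. It says that the
monitoring window has positive length. The other cases are settled in
Appendix~\ref{appB}.
\end{enumerate}
\end{remark}

\begin{theorem}[\citealp{GKD2021}, Theorem 2.7]\label{main}
Suppose that $H_0$ and Assumptions \ref{A1}--\ref{A3} hold, and that
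$\hat\Sigma_m\to\Sigma$ in probability. Then, as $m\to\infty$,
\begin{multline*}
\sup_{k\ge1}w(k/m)\hat E_m(k)\\
\convd\ L:=\sup_{0\le s\le t<\infty}(1+t)w(t)
\Big|W\Big(\frac{s}{1+s}\Big)-W\Big(\frac{t}{1+t}\Big)\Big|,
\end{multline*}
where $W$ is a Brownian motion. The limit $L$ is almost surely finite.
\end{theorem}

The portmanteau theorem turns this into a statement on the level.

\begin{corollary}\label{level}
In the situation of Theorem~\ref{main}, let $\Pb(L\ge c)\le\alpha$. Then
\[
\limsup_{m\to\infty}\Pb\Big(\sup_{k\ge1}w(k/m)\hat E_m(k)>c\Big)\le\alpha.
\]
\end{corollary}

\section{Some specific change point problems}\label{sec3}

\subsection{Changes in the mean}
For the mean, $\IF_t=X_t-\E X_t$ and all remainders vanish, so
Assumption~\ref{A3} is automatic. If the observations are independent and
Gaussian and the true $\Sigma$ is used in \eqref{detector}, the proof gives more.
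The standardized running means then have exactly the distribution of the
sequence $V_m$ in Appendix~\ref{appA}. Consequently the statistic is distributed
as the variable $L_m\le L$ in \eqref{grid}, and the critical value of
Corollary~\ref{level} keeps the level $\alpha$ for \emph{every} $m$.

\subsection{Changes in linear models}
In the model $Y_t=P_t^\top\beta+\varepsilon_t$, the estimator of $\beta$
considered in Section~3.2 of \cite{GKD2021} is the sample mean of the vectors
$(\E[P_1P_1^\top])^{-1}P_tY_t$. Again all remainders vanish, including those on
the diagonal. Remark~\ref{rem}(ii) therefore has no effect on this application
or on the preceding one.

\section{Conclusion and outlook}\label{sec4}

The open-end limit of the full CUSUM follows from one algebraic identity, one
covariance calculation and the continuity of Brownian paths on $[0,1]$. The
approximation in Assumption~\ref{A1} enters only through the fact that the
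left-hand side of \eqref{coupling} below tends to zero in probability, uniformly
in $k$. Any other condition that yields such a coupling of the running means may
take its place. The argument does rely on the boundedness of $(1+t)w(t)$.
Weights with a pole at zero, and detectors that put more weight on late times,
such as those of \cite{Holmes2021}, lie outside Theorem~\ref{main} and would
require weighted estimates.

\begin{small}
\begin{thebibliography}{99}

\bibitem[Aue and Horv\'ath(2013)]{AueHorvath2013}
Aue, A. and Horv\'ath, L. (2013). Structural breaks in time series.
\emph{J. Time Series Anal.} 34, 1--16.

\bibitem[Aue and Kirch(2024)]{AueKirch2024}
Aue, A. and Kirch, C. (2024). The state of cumulative sum sequential changepoint
testing 70 years after Page. \emph{Biometrika} 111, 367--391.

\bibitem[Boniece et~al.(2026)]{Boniece2026}
Boniece, B.~C., Horv\'ath, L. and Trapani, L. (2026). Online detection of
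distributional changes for time series in metric spaces. arXiv:2608.26422.

\bibitem[Chu et~al.(1996)]{Chu1996}
Chu, C.-S.~J., Stinchcombe, M. and White, H. (1996). Monitoring structural
change. \emph{Econometrica} 64, 1045--1065.

\bibitem[Dette and G\"osmann(2020)]{Dette2020}
Dette, H. and G\"osmann, J. (2020). A likelihood ratio approach to sequential
change point detection for a general class of parameters.
\emph{J. Amer. Statist. Assoc.} 115, 1361--1377.

\bibitem[Fremdt(2015)]{Fremdt2015}
Fremdt, S. (2015). Page's sequential procedure for change-point detection in
time series regression. \emph{Statistics} 49, 128--155.

\bibitem[Gnettner and Kirch(2025)]{Gnettner2025}
Gnettner, F. and Kirch, C. (2025). A new and flexible class of sharp asymptotic
time-uniform confidence sequences. arXiv:2502.10380.

\bibitem[G\"osmann et~al.(2021)]{GKD2021}
G\"osmann, J., Kley, T. and Dette, H. (2021). A new approach for open-end
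sequential change point monitoring. \emph{J. Time Series Anal.} 42, 63--84.
Statement numbers refer to arXiv:1906.03225.

\bibitem[Hjort and Fenstad(1992)]{Hjort1992}
Hjort, N.~L. and Fenstad, G. (1992). On the last time and the number of times an
estimator is more than $\varepsilon$ from its target value.
\emph{Ann. Statist.} 20, 469--489.

\bibitem[Holmes and Kojadinovic(2021)]{Holmes2021}
Holmes, M. and Kojadinovic, I. (2021). Open-end nonparametric sequential
change-point detection based on the retrospective CUSUM statistic.
\emph{Electron. J. Stat.} 15, 2288--2335.

\bibitem[Horv\'ath et~al.(2004)]{Horvath2004}
Horv\'ath, L., Hu\v{s}kov\'a, M., Kokoszka, P. and Steinebach, J. (2004).
Monitoring changes in linear models.
\emph{J. Statist. Plann. Inference} 126, 225--251.

\bibitem[Kirch and Weber(2018)]{Kirch2018}
Kirch, C. and Weber, S. (2018). Modified sequential change point procedures
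based on estimating functions. \emph{Electron. J. Stat.} 12, 1579--1613.

\bibitem[Loynes(1970)]{Loynes1970}
Loynes, R.~M. (1970). An invariance principle for reversed martingales.
\emph{Proc. Amer. Math. Soc.} 25, 56--64.

\bibitem[M\"uller(1968)]{Mueller1968}
M\"uller, D.~W. (1968). Verteilungs-Invarianzprinzipien f\"ur das starke Gesetz
der gro{\ss}en Zahl. \emph{Z. Wahrsch. Verw. Gebiete} 10, 173--192.

\bibitem[Page(1954)]{Page1954}
Page, E.~S. (1954). Continuous inspection schemes.
\emph{Biometrika} 41, 100--115.

\bibitem[Wellner(1978)]{Wellner1978}
Wellner, J.~A. (1978). A strong invariance theorem for the strong law of large
numbers. \emph{Ann. Probab.} 6, 673--679.

\bibitem[Zhang et~al.(2026)]{Zhang2026}
Zhang, Y., Kutta, T. and Shao, X. (2026). Online change-point monitoring for
object-valued time series. arXiv:2609.10889.

\end{thebibliography}
\end{small}

\appendix

\section{Proofs of the results in Section \ref{sec2}}\label{appA}

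By Assumption~\ref{A2}, the function $g(t)=(1+t)w(t)$ is bounded. In particular
$L\le2\Vert g\Vert_\infty\max_{[0,1]}|W|<\infty$. For an array $x(j,k)\in\R^p$
indexed by the integers $0\le j<k$, let
\[
N_m(x)=\sup_{0\le j<k}g(k/m)\,|x(j,k)|.
\]
The statistic in Theorem~\ref{main} equals $N_m(\hat\Sigma_m^{-1/2}D_m)$, where
\[
D_m(j,k)=\sqrt m\;\frac{k-j}{m+k}
\big(\hat\theta_1^{m+j}-\hat\theta_{m+j+1}^{m+k}\big).
\]
We compare $D_m$ with the increments of a Gaussian running mean,
\[
G_m(j,k)=V_m(j)-V_m(k),\qquad
V_m(k)=\sqrt m\;\frac{W_{m,2}(m)+W_{m,1}(k)}{m+k}.
\]

\begin{lemma}[Reduction to running means]\label{L1}
We have
\[
\sup_{0\le j<k}\big|D_m(j,k)-\Sigma^{1/2}G_m(j,k)\big|
\le2A_mm^{\xi-1/2}+2\sup_{n\ge m}r_n=\op(1).
\]
\end{lemma}

\begin{proof}
Let $\bar S_n=n^{-1}\sum_{t=1}^n\IF_t$. Inserting
$\sum_{t=m+j+1}^{m+k}\IF_t=(m+k)\bar S_{m+k}-(m+j)\bar S_{m+j}$ into
\eqref{linearization} gives
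\[
D_m(j,k)=\sqrt m\,\big(\bar S_{m+j}-\bar S_{m+k}\big)
+\sqrt m\;\frac{k-j}{m+k}\big(R_{1,m+j}-R_{m+j+1,m+k}\big).
\]
The norm of the second summand is at most
\[
\sqrt{m+j}\;|R_{1,m+j}|+\frac{k-j}{\sqrt{m+k}}\,|R_{m+j+1,m+k}|
\le r_{m+j}+r_{m+k}.
\]
For the first summand, the definition of $A_m$ shows that for all $k\ge0$
\begin{align}\label{coupling}
\big|\sqrt m\,\bar S_{m+k}-\Sigma^{1/2}V_m(k)\big|
\le\frac{\sqrt m}{m+k}\,A_m(m+k)^\xi\le A_mm^{\xi-1/2}.
\end{align}
Applying this at $j$ and at $k$ gives the bound, which is $\op(1)$ by
Assumptions~\ref{A1} and~\ref{A3}.
\end{proof}

\begin{lemma}[Gaussian limit]\label{L2}
We have $N_m(G_m)\convd L$.
\end{lemma}

\begin{proof}
The sequences $\{V_m(k)\}_{k\ge0}$ and $\{W(1)-W(\frac{k}{m+k})\}_{k\ge0}$ are
centered Gaussian. For $j\le k$ their covariance matrices are
\[
\frac{m(m+j)}{(m+j)(m+k)}\,I_p\qquad\text{and}\qquad
\Big(1-\frac{k}{m+k}\Big)I_p,
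\]
which are equal. So the two sequences have the same law. Writing
$f(s,t)=g(t)\,|W(\frac{s}{1+s})-W(\frac{t}{1+t})|$, we conclude that $N_m(G_m)$
is distributed as
\begin{align}\label{grid}
L_m:=\sup_{0\le j<k}f(j/m,k/m)\ \le\ \sup_{0\le s\le t}f(s,t)=L.
\end{align}
Now fix a continuous path of $W$. If $0\le s<t$ and $t_w<t<T_w$, then $f$ is
continuous at $(s,t)$ and $\floor{ms}<\floor{mt}$ for large $m$. Hence
\[
\liminf_{m\to\infty}L_m\ge
\lim_{m\to\infty}f\big(\floor{ms}/m,\floor{mt}/m\big)=f(s,t).
\]
Such pairs are dense in $\{(s,t):0\le s\le t,\ t_w\le t\le T_w\}$. The
restriction of $f$ to this set is continuous, and $f$ vanishes outside it. Thus
$\liminf_m L_m\ge L$, and by \eqref{grid} $L_m\to L$ almost surely.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Since $g$ is bounded, the triangle inequality and Lemma~\ref{L1} give
$N_m(\Sigma^{-1/2}D_m)=N_m(G_m)+\op(1)$. By Lemma~\ref{L2} and Slutsky's
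theorem, $N_m(\Sigma^{-1/2}D_m)\convd L$. Finally,
\begin{multline*}
\big|N_m(\hat\Sigma_m^{-1/2}D_m)-N_m(\Sigma^{-1/2}D_m)\big|\\
\le\big\Vert\hat\Sigma_m^{-1/2}\Sigma^{1/2}-I_p\big\Vert_{op}\,
N_m(\Sigma^{-1/2}D_m)=\op(1)\,\Op(1),
\end{multline*}
so $N_m(\hat\Sigma_m^{-1/2}D_m)$ has the same limit.
\end{proof}

\section{The boundary cases in Remark \ref{rem}}\label{appB}

This appendix is not needed for the proof of Theorem~\ref{main}.

\paragraph{Remainders on the diagonal.}
Suppose that Assumption~\ref{A3} is imposed only for $i<j$. Then the conclusion
can fail. Let $B$ be a real two-sided Brownian motion and $X_t=B(t)-B(t-1)$. Let
$\theta$ be the mean on all distributions other than point masses, and put
$\theta(\delta_x)=e^{x^2}$. Then $\IF_t=X_t$ and $\Sigma=1$.
Assumption~\ref{A1} holds with $A_m=0$, for
$W_{m,1}(t)=B(m+t)-B(m)$ and $W_{m,2}(t)=B(m)-B(m-t)$. The observations are
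almost surely distinct, so $R_{i,j}=0$ for all $i<j$. Take $\hat\Sigma_m=1$ and
$w(t)=1/(1+t)$. For $m\ge2$, the terms with $j=k-1$ and $k\le m$ give
\[
\sup_{k\ge1}w(k/m)\hat E_m(k)\ge\frac1{2\sqrt m}
\Big(\max_{m<n\le2m}e^{X_n^2}-\sup_{n\ge m}|\bar X_1^n|\Big).
\]
The last supremum tends to zero almost surely. Since
$m\,\Pb(X_1^2>\log m)\to\infty$, the maximum exceeds $m$ with probability
tending to one. The statistic therefore diverges in probability.

Two positive statements hold under the assumption for $i<j$. First,
Theorem~\ref{main} is true if the maximum in \eqref{detector} is restricted to
$j\le k-2$. The proof is the same: for $m\ge2$ no diagonal remainder occurs in
Lemma~\ref{L1}, and in Lemma~\ref{L2} we have $\floor{ms}\le\floor{mt}-2$ for
large $m$. Second, the theorem is true for the unrestricted detector whenever
$\E|R_{1,1}|^2<\infty$. The $R_{n,n}$ are identically distributed, so the
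Borel--Cantelli lemma then gives $R_{n,n}=o(\sqrt n)$ almost surely, and
Assumption~\ref{A3} follows.

\paragraph{Degenerate monitoring windows.}
If $t_w>T_w$, both sides in Theorem~\ref{main} vanish. Let $t_w=T_w=a>0$. If $a$
is an integer, the theorem holds, and in Lemma~\ref{L2} one simply takes $t=a$
and $k=ma$. If $a$ is not an integer, the grid $\{k/m:k\ge1\}$ misses $a$ for
infinitely many $m$. For these $m$ the statistic is zero, whereas $L>0$ almost
surely, so the conclusion fails.

\end{document}
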